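# Federated Sparse PCA: Optimal Thresholds and the Joint Cost of Privacy and Computation

Claude

*Autonomous unpublished manuscript*

## Abstract

Sparsity allows a principal component to be estimated from a sample whose size barely depends on the dimension. This paper asks whether that advantage survives when the data are divided among clients, every client requires differential privacy, and all parties run in polynomial time.

We find that the two constraints are cheap separately and expensive together. Consider a $k$-sparse spike of strength $\lambda$ in a much larger dimension $p$, with $n$ samples per client and $k\ll n\lambda^2\ll k^2$. Without a time limit, one private client estimates the spike consistently. With a trusted curator, fewer than $k$ clients suffice in polynomial time. A polynomial-time federated protocol needs $kp/(n^2\varepsilon^2\lambda^2)$ clients, up to subpolynomial factors, and this number suffices. We determine the corresponding thresholds for unequal clients and arbitrary interaction.

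The lower bound rests on the planted clique conjecture for protocols whose privacy loss is efficiently computable. It covers all polynomial-time protocols if planted clique remains hard relative to a statistical zero-knowledge oracle. Its proof converts an unusually informative private mechanism into an algorithm for planted clique.

## 1 Introduction

Principal component analysis (PCA) is unreliable when the dimension far exceeds the sample size, and sparsity is the usual remedy. A $k$-sparse spike of strength $\lambda\le1$ can be estimated from about $k/\lambda^2$ samples, up to logarithmic factors (Cai, Ma and Wu, 2013). Polynomial-time methods use about $k^2/\lambda^2$ samples (Johnstone and Lu, 2009), and this is unavoidable under the planted clique conjecture (Berthet and Rigollet, 2013; Gao, Ma and Zhou, 2017; Brennan and Bresler, 2019). Neither requirement grows polynomially with the dimension.

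When the records belong to several institutions, each may insist that its messages be differentially private (DP). Li, Cai, Xia and Zhang (2024) studied dense PCA in this federated setting. They showed that the optimal error at the server is a scaled harmonic mean of the clients' optimal errors. Their paper ends by asking for the optimal behavior of federated sparse PCA and tensor PCA, and for the interplay between privacy and computational feasibility in these problems.

We address this question for sparse PCA. One might expect the costs of privacy and computation simply to add. Instead, federated privacy enlarges the computational gap from a factor of at most $k$ to a factor that can be almost $p$.

### 1.1 Problem formulation

There are $m$ clients. Client $j$ holds a data set $D_j$ of $n_j$ records, and all records are independent draws from
$$
N(0,\;I_p+\lambda uu^\top),\qquad \|u\|=1,\quad \|u\|_0\le k .
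$$
The parameters $k$ and $\lambda$ are known. The risk of a unit vector $\hat u$ is
$$
\mathcal R(\hat u)=\sup_u\ \mathbb E\|\hat u\hat u^\top-uu^\top\|_{\rm F}^2\in[0,2].
$$
An estimator is *consistent* if its risk tends to $0$. A risk tending to $2$ means that $\hat u$ is asymptotically orthogonal to $u$ in the worst case.

**Protocols.** The clients and an untrusted server exchange messages in any number of rounds, and clients may reuse their records. The transcript $Y$ contains all messages and the server's random coins. We assume that messages have densities with respect to fixed measures, so the density of $Y$ factors as
$$
q_0(y)\prod_{j=1}^m q_j(y\mid D_j). \tag{1}
$$
The protocol is *federated $(\boldsymbol\varepsilon,\delta)$-DP* if
$$
\mathbb P(Y\in E\mid D_j)\le e^{\varepsilon_j}\,\mathbb P(Y\in E\mid D_j')+\delta
$$
for every $j$, every event $E$, all data of the other clients, and all $D_j,D_j'$ that differ in one record. This is the worst-case definition. Li et al. use a weaker one, with random neighbors.

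A protocol is *efficient* if randomized circuits of total size $\mathrm{poly}(p)$ generate its transcript. It is *explicit* if its privacy loss can also be computed. Precisely, for every fixed $\beta>0$, a polynomial-size circuit that is given neighbors $D_j,D_j'$ and a transcript $Y$ generated from $D_j$ returns $q_j(Y\mid D_j')/q_j(Y\mid D_j)$ to within $p^{-\beta}$, with probability at least $1-p^{-\beta}$.

Adding Gaussian or Laplace noise to any polynomial-time statistic is explicit. So are randomized response, the exponential mechanism over polynomially many candidates, and adaptive compositions of these.

**Conventions.** We let $p\to\infty$ and assume throughout that, for a fixed $\gamma\in(0,1/2)$,
$$
k\ge p^{\gamma},\qquad k^2/p\le\lambda\le 1/4,\qquad \textstyle\sum_jn_j\le p^{1/\gamma},\qquad 0<\varepsilon_j\le1,\qquad \delta\ \text{is negligible}. \tag{2}
$$
A quantity is *negligible* if it is $O(p^{-\beta})$ for every $\beta$. We write $a\gg b$ if $a/b\ge p^c$ for some fixed $c>0$. Constants may depend on $\gamma$.

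As is customary, we treat real arithmetic and Gaussian sampling as exact. A Boolean circuit reads polynomially many bits of each entry. Every entry that our reductions pass to a protocol is zero or contains Gaussian noise of constant variance, so polynomial precision changes all probabilities negligibly.

### 1.2 Main contribution

Define a local and a global signal level by
$$
\mathcal L=\lambda^2\max_jn_j,\qquad \mathcal G=\lambda^2\sum_{j=1}^mn_j^2\varepsilon_j^2 .
$$
In the regime of Corollary 1, and up to factors $p^{o(1)}$, consistent estimation is possible
$$
\begin{aligned}
&\text{without a time limit if and only if} && \mathcal L\ge k\ \ \text{ or }\ \ \mathcal G\ge kp,\\
&\text{in polynomial time if and only if} && \mathcal L\ge k^2\ \text{ or }\ \ \mathcal G\ge kp .
\end{aligned} \tag{3}
$$
The first line is unconditional. The necessity in the second line uses the hardness assumptions of Section 3.

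For equal clients with $k\ll n\lambda^2\ll k^2$, the numbers of clients compare as follows. The example takes $k=p^{0.02}$, $\lambda=p^{-0.01}$, $n=p^{0.05}$ and $\varepsilon=1$.

| Requirements | Number of clients | Example |
|---|---|---|
| Federated privacy, no time limit | $1$ suffices | $1$ |
| Polynomial time, privacy with a trusted curator | $k^2/(n\lambda^2)$ suffice | $p^{0.01}$ |
| Federated privacy and polynomial time | $kp/(n^2\varepsilon^2\lambda^2)$ are necessary and sufficient | $p^{0.94}$ |

The last row cannot be obtained by the usual kind of reduction, which embeds a hard instance in the whole data set. The pooled data here form an easy instance. It also cannot follow from an information inequality alone, since an inefficient private protocol succeeds. Our argument uses privacy to isolate a single record of a single client. It then uses hardness to control what that client can learn from its other records.

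### 1.3 Related work

Private sparse PCA was studied by Ge et al. (2018) for distributed systems and by Wang and Xu (2020) under local privacy. Kumar et al. (2026) give dimension-free upper bounds in the central model. They also give dimension-dependent lower bounds for related models in which the eigenvector need not be sparse. Lower bounds under local or federated privacy appear in Duchi and Rogers (2019), Acharya et al. (2020), and Cai, Chakraborty and Vuursteen (2024). Kent, Berrett and Yu (2024) show that several samples per user can restore the benefit of sparsity in mean estimation. All these lower bounds are information-theoretic.

The closest computational results are those of Georgiev and Hopkins (2022) and Chen et al. (2026). They concern a trusted curator, and transfer hardness from robust estimation to private estimators with very small failure probability. Our bound applies to approximate privacy at constant success probability, and its cause is the division of the data among clients.

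The proof borrows several ideas. The reduction to one client uses the inequality of Jayram (2009), as in Braverman et al. (2016). Amplifying planted clique hardness by noise and concentration is due to Hirahara and Shimizu (2024) and Nagda and Raghavendra (2025), and Lemma 2 is a multiplicative Gaussian version of that idea. The use of a statistical zero-knowledge oracle is inspired by Drucker's (2015) work on instance compression. Algorithm 1 builds on the noisy and truncated power methods (Hardt and Price, 2014; Yuan and Zhang, 2013). It also uses the observation of Acharya et al. (2022) that interaction lets private protocols concentrate on few coordinates.

### 1.4 Organization of the paper

Section 2 gives the protocols and their guarantees. Section 3 states the lower bound, derives (3), and sketches the proof. Section 4 discusses limitations. The appendices contain the full proofs.

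## 2 Federated Sparse PCA by Gaussian Mechanism

Our main protocol requires no client to be informative by itself. It finds one support coordinate in a small random set of coordinates. It then runs a thresholded power iteration on random sets of doubling size. The signal grows at the same rate as the privacy noise, so every step has the same cost.

Let $L=\lceil C_0\log p\rceil$ for a large constant $C_0$, and let $[\cdot]$ truncate each entry to $[-\sqrt L,\sqrt L]$. Put
$$
\Gamma_j=n_j\wedge\frac{n_j^2\varepsilon_j^2k}{p},\qquad \Gamma=\sum_j\Gamma_j,\qquad \eta=4L^{5/2}\sqrt{\frac{\log(1/\delta)}{\Gamma}},\qquad s_t=2^{1-t}Lk,\qquad \tau_t=2\eta\sqrt{s_t}.
$$
The server uses two queries, indexed by a set $A\subset\{1,\dots,p\}$ and a unit vector $v$.

- For $\mathsf{Diag}(A)$, each client averages the entrywise square of $[X]_A$ over its records $X$.
- For $\mathsf{Mult}(v,A)$, each client averages $[\langle v,X\rangle]\,[X]_A$ over its records.

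Client $j$ adds independent Gaussian noise with standard deviation $4L^2\sqrt{|A|\log(1/\delta)}/(n_j\varepsilon_j)$ to every entry. The server averages the replies with weights $\Gamma_j/\Gamma$. It then subtracts the all-ones vector for $\mathsf{Diag}$, or $v_A$ for $\mathsf{Mult}$.

**Algorithm 1.** Let $T=\lfloor\log_2k\rfloor$.

1. For $t=0,\dots,T$, form $A_t$ by including each coordinate independently with probability $1\wedge2^{-t}L$.
2. For each $h=0,\dots,T$, do the following.
   - Set $v=e_i$, where $i$ maximizes $\mathsf{Diag}(A_h)$.
   - For $t=h-1,\dots,0$, compute $\mathsf{Mult}(v,A_t)$ and set its entries of magnitude at most $2\tau_t$ to zero. If the result $z$ is nonzero, set $v=z/\|z\|$.
   - Let $z^{(h)}$ be $\mathsf{Mult}(v,A_0)$, with entries of magnitude at most $2\tau_0$ set to zero.
3. Output the longest $z^{(h)}$, normalized.

Any step that is undefined, because a set is empty or all $z^{(h)}$ vanish, returns $e_1$.

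**Lemma 1.** *Algorithm 1 is efficient, explicit and federated $(\boldsymbol\varepsilon,\delta)$-DP.*

**Theorem 1.** *For large $p$, the output of Algorithm 1 satisfies*
$$
\mathcal R(\hat u)\le\frac{C\log^8p\,\log(1/\delta)}{\sum_{j=1}^m\Big(\dfrac{n_j\lambda^2}{k^2}\wedge\dfrac{n_j^2\varepsilon_j^2\lambda^2}{kp}\Big)}+\frac1p .
$$

This is a harmonic mean, as in dense PCA, but its privacy term contains the ambient dimension. A client that can locate the support by itself avoids that factor.

**Theorem 2.** *Consider one client with $n$ records and privacy budget $(\varepsilon,\delta)$.*

1. *If $n\lambda^2\ge k\log^4p$ and $n\varepsilon\lambda\ge k\log^3p$, there is a consistent $(\varepsilon,0)$-DP estimator.*
2. *If $n\lambda^2\ge k^2\log^4p$ and $n\varepsilon\lambda\ge k^2\log^3p\sqrt{\log(1/\delta)}$, there is a consistent $(\varepsilon,\delta)$-DP estimator that is efficient and explicit.*

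Theorem 2 uses standard tools. Its second part, applied to the pooled data, gives the middle row of the table.

## 3 Minimax Lower Bound

We use the planted clique conjecture in its nonuniform form.

**Conjecture 1.** *Fix $\beta>0$. No sequence of polynomial-size randomized circuits distinguishes $G(N,1/2)$ from $G(N,1/2)$ with a randomly planted clique of given size at most $N^{1/2-\beta}$, with both error probabilities tending to zero along a subsequence.*

An *entropy oracle* maps each Boolean circuit to a number within $1$ of the Shannon entropy of its output on a uniform input. Comparing such entropies is complete for statistical zero knowledge (Goldreich and Vadhan, 1999), a class contained in $\mathsf{AM}\cap\mathsf{coAM}$.

**Conjecture 2.** *For some entropy oracle, Conjecture 1 remains true for circuits that can query the oracle.*

Conjecture 2 is stronger and less studied than Conjecture 1. We need it only for protocols that are not explicit.

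**Theorem 3.** *Let $\hat u$ be any measurable function of the transcript of a federated $(\boldsymbol\varepsilon,\delta)$-DP protocol. Suppose that one of the following holds.*

- *(a) $\mathcal L\le k/\log^9p$.*
- *(b) $\mathcal L\le k^2p^{-\gamma}$ and $\lambda\le p^{-\gamma}$, the protocol is efficient and explicit, and Conjecture 1 holds.*
- *(c) $\mathcal L\le k^2p^{-\gamma}$ and $\lambda\le p^{-\gamma}$, the protocol is efficient, and Conjecture 2 holds.*

*Then, for an absolute constant $C$,*
$$
\mathcal R(\hat u)\ \ge\ 2-C\sqrt{\frac{\lambda^2\sum_jn_j^2\varepsilon_j^2}{kp}}-o(1).
$$

The final estimator has no time limit. Thus in cases (b) and (c) the transcript lacks the information altogether, although a single client could have supplied it with more computation.

**Corollary 1.** *Assume in addition that $k^3\le\lambda^2p$, $\lambda\le p^{-\gamma}$, $\min_j\varepsilon_j\ge\lambda$ and $\log(1/\delta)=p^{o(1)}$.*

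1. *If $\mathcal L\gg k$ or $\mathcal G\gg kp$, some private protocol is consistent. If $\mathcal L\ll k$ and $\mathcal G\ll kp$, every private protocol has risk tending to $2$.*
2. *If $\mathcal L\gg k^2$ or $\mathcal G\gg kp$, some efficient and explicit private protocol is consistent. If $\mathcal L\ll k^2$ and $\mathcal G\ll kp$, the risk tends to $2$ for every efficient and explicit private protocol under Conjecture 1, and for every efficient private protocol under Conjecture 2.*

*Proof sketch of Theorem 3.* Draw the support at random. Three comparisons of Hellinger distances reduce the problem to one client, one support coordinate and one record. Fix that client's other records $W$. The transcript is then a locally private function of the remaining record.

We attach to this channel an influence $a_i(W)$ for each coordinate and an influence $b_{il}(W)$ for each pair. Privacy bounds the sum of each family by $4\varepsilon^2$. The information in the transcript is controlled by the influences that lie on the support.

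An unrestricted client can use $W$ to place its influence there. For an efficient client, we can estimate the influences efficiently. If they favored the support by more than a constant factor, they would solve the local sparse PCA problem, and hence planted clique. So a support coordinate receives influence $O(\varepsilon^2/p)$ on average, which produces the factor $p$. ∎

## 4 Discussions

Li et al. observed that one consistent client suffices for a consistent server, and that sufficiently many inconsistent clients also suffice. Both statements persist for sparse PCA, but the two routes have very different costs. In the regime of Corollary 1, an efficient protocol retains the full benefit of sparsity only if some client can efficiently solve the problem alone.

The results have several limitations.

- The thresholds in (3) are determined up to subpolynomial factors, and the computational one is conditional.
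- We do not know whether Conjecture 1 alone rules out efficient protocols that are not explicit.
- The condition $\lambda\le p^{-\gamma}$ in Theorem 3 comes only from the reduction in Lemma 2.
- Privacy here is statistical. Cryptographic protocols that emulate a trusted curator lie outside the model.

The analogous question for tensor PCA remains open. Steps 1 and 3 of Appendix A.3 do not use sparsity and may be useful there.

## Appendix A. Proofs

### A.1 Proof of Lemma 1 and Theorem 1

**Privacy.** There are at most $(T+1)(T+2)\le L^2$ queries. Each has $\ell_2$ sensitivity at most $2L\sqrt{|A|}/n_j$. By the Gaussian mechanism and composition results of Bun and Steinke (2016), the transcript is $\rho_j$-zero-concentrated DP with $\rho_j=\varepsilon_j^2/(8\log(1/\delta))$. This implies $(\rho_j+2\sqrt{\rho_j\log(1/\delta)},\delta)$-DP, and hence $(\varepsilon_j,\delta)$-DP. The likelihood ratios are products of Gaussian ratios, so the protocol is explicit. This proves Lemma 1.

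**A good event.** We may assume
$$
\eta k\le\lambda/(40L^{3/2}), \tag{4}
$$
since otherwise the claimed bound exceeds $2$ for large $C$.

Order the coordinates so that $u_{(1)}^2\ge u_{(2)}^2\ge\cdots$. Since $1\le\sum_{h=0}^T2^hu_{(2^h)}^2$, there is an $h_*\le T$ with the following property. The set $B$ of the $\kappa=2^{h_*}$ largest coordinates satisfies $u_i^2\ge1/(\kappa L)$ for all $i\in B$.

The following statements hold together with probability at least $1-1/(2p)$.

1. We have $k|A_t|/p\le s_t$ and $|A_t\cap\operatorname{supp}u|\le s_t$ for all $t$, and $|A_t\cap B|\ge\kappa2^{-t}$ for $t\le h_*$. These are Chernoff bounds.
2. No truncation occurs. For entries of records this is a Gaussian tail bound. For a query vector $v$ and a record $X$, let $v'$ be the query vector obtained after replacing $X$ by an independent copy. Privacy gives $\mathbb P(|\langle v,X\rangle|>\sqrt L)\le e\,\mathbb P(|\langle v',X\rangle|>\sqrt L)+\delta$. Since $v'$ is independent of $X$, a union bound applies.
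3. The weighted sample covariance matrix is within $\eta$ of $I_p+\lambda uu^\top$ in every entry. This is Bernstein's inequality: the weight of each record, and the sum of the squared weights, are at most $1/\Gamma$.
4. Every entry of the averaged noise in a query on $A$ is at most $\eta\sqrt{k|A|/p}$ in magnitude. Indeed, its variance is at most $16L^4\log(1/\delta)\,k|A|/(p\Gamma)$.

On this event, $\mathsf{Diag}(A_t)$ is entrywise within $\tau_t$ of $(\lambda u_i^2)_{i\in A_t}$. If $\|v\|_0\le s_t$, then $\|v\|_1\le\sqrt{s_t}$, so $\mathsf{Mult}(v,A_t)$ is entrywise within $\tau_t$ of $\mu u_{A_t}$, where $\mu=\lambda\langle u,v\rangle$.

**The iteration.** Let $z$ be the thresholded answer, with support $J$. Then $J\subset A_t\cap\operatorname{supp}u$, so the sparsity condition on $v$ holds at every step. Also $J$ contains every $i\in A_t$ with $|\mu u_i|>3\tau_t$. On $J$, the numbers $z_i$ and $\mu u_i$ have the same sign, and $|z_i|/2\le|\mu u_i|\le3|z_i|/2$. Hence, if $z\neq0$,
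$$
\frac{|\langle z,u\rangle|}{\|z\|}\ge\frac{\|z\|}{2|\mu|}\ge\frac{\|u_J\|}3 . \tag{5}
$$

In the run $h=h_*$, we claim that $\langle u,v\rangle^2\ge2^{-t}/(9L)$ after the step that uses $A_t$. For $t=h_*$, the set $A_t$ meets $B$, and (4) gives $4\tau_t\le\lambda/(\kappa L)$. So the selected coordinate has $u_i^2\ge1/(2\kappa L)$.

If the claim holds at $t+1$, then (4) shows that every $i\in A_t\cap B$ satisfies
$$
|\mu u_i|\ge\frac{\lambda2^{-t/2}}{\sqrt{18\kappa}\,L}>3\tau_t .
$$
Thus $\|u_J\|^2\ge2^{-t}/L$, and (5) proves the claim at $t$.

Finally, every $z^{(h)}$ is within $\Delta=3\tau_0\sqrt k$ of a multiple $\mu u$ of $u$. For $h=h_*$ we have $|\mu|\ge\lambda/(3\sqrt L)\ge2\Delta$. The longest $z^{(h)}$ therefore has norm at least $\lambda/(6\sqrt L)$. The sine of its angle with $u$ is at most $6\sqrt L\Delta/\lambda\le CL\eta k/\lambda$. The loss is twice the squared sine, and substituting $\eta$ proves Theorem 1. ∎

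### A.2 Proof of Theorem 2

We use the exponential mechanism of McSherry and Talwar (2007). For scores of sensitivity $\Delta$ on a finite set $\mathcal N$, it is $(\varepsilon,0)$-DP. Its output has score within $2\Delta(\log|\mathcal N|+t)/\varepsilon$ of the maximum with probability at least $1-e^{-t}$.

**Part 1.** Take a $1/p$-net $\mathcal N$ of the $k$-sparse unit vectors, of size at most $(3p^2)^k$. Score $v$ by the average of $[\langle v,X\rangle]^2$ over the records. The expected score is $1+\lambda\langle u,v\rangle^2+O(p^{-2})$.

By Hoeffding's inequality, with probability $1-o(1)$ all scores are within $CL\sqrt{k\log p/n}=o(\lambda)$ of their means. The mechanism loses at most $CLk\log p/(n\varepsilon)=o(\lambda)$. Hence $\langle\hat u,u\rangle^2\to1$ in probability, uniformly in $u$.

**Part 2.** Let $\tilde\Sigma$ be the average of $[X][X]^\top$. Its entries have sensitivity at most $2L/n$. With probability $1-o(1)$, all of them are within $C\sqrt{\log p/n}=o(\lambda/k)$ of their population values.

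Select a set $J$ of $k$ coordinates without replacement, by $k$ exponential mechanisms with scores $\tilde\Sigma_{ii}$ and budget $\varepsilon/(2k)$ each. Every selection loses at most $CkL\log p/(n\varepsilon)=o(\lambda/k)$. If a support coordinate $i$ is missed, then some coordinate outside the support was selected in preference to it, so $u_i^2=o(1/k)$. Thus $\|u_J\|\to1$.

Release $\tilde\Sigma_{J\times J}$ by the $(\varepsilon/2,\delta)$ Gaussian mechanism and symmetrize. Each noise entry is at most $CLk\sqrt{\log p\,\log(1/\delta)}/(n\varepsilon)=o(\lambda/k)$. The released matrix is therefore within $o(\lambda)$ of $I+\lambda u_Ju_J^\top$ in operator norm. Its leading eigenvector is consistent by the Davis–Kahan theorem. ∎

### A.3 Proof of Theorem 3

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. For a set $R$ of coordinates, let
$$
P_R=N\big(0,\;I_p+(\lambda/k)\mathbf 1_R\mathbf 1_R^\top\big).
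$$
Let $S$ be a uniform $k$-subset and $u_S=\mathbf 1_S/\sqrt k$.

Each case of the theorem has a class $\mathcal C$ of procedures and a number $N\ge\max_jn_j$.

- In case (a), $\mathcal C$ contains all randomized procedures, and $N=\lfloor k/(\lambda^2\log^9p)\rfloor$.
- In case (b), $\mathcal C$ consists of polynomial-size randomized circuits, and $N=\lfloor k^2p^{-\gamma}/\lambda^2\rfloor$.
- In case (c), $N$ is as in (b), and the circuits may also query the entropy oracle.

Consider two distributions of a triple $(X,i,l)$ with $X\in\mathbb R^{N\times p}$. Under $\mathbb E_1$, the rows of $X$ are independent draws from $P_S$, and $(i,l)$ is a uniform pair of distinct elements of $S$. Under $\mathbb E_0$, the matrix $X$ is standard Gaussian, and $(i,l)$ is an independent uniform pair of distinct coordinates.

**Lemma 2.** *Let $\varphi(X,i,l)$ be the expected output of a $[0,1]$-valued procedure in $\mathcal C$. For every fixed $\beta>0$ and all large $p$,*
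$$
\mathbb E_1\varphi\le4\,\mathbb E_0\varphi+p^{-\beta}.
$$

The lemma is proved in Appendix A.4. It is the only place where hardness is used.

**Step 1: one client.** Let $\Pi_S$ be the law of the transcript when all records come from $P_S$. Let $\nu_j=\mathbb E_SP_S^{n_j}$, and let $\Pi_0$ be the law when the data sets are independent with $D_j\sim\nu_j$.

Let $M_j$ be the mechanism that maps $D_j$ to the transcript after drawing the other data sets independently from their laws $\nu_{j'}$. It is $(\varepsilon_j,\delta)$-DP and does not depend on $S$. It is efficient or explicit whenever the protocol is, because by (1) its likelihood ratios are those of $q_j$.

We have $\Pi_0=M_j\nu_j$. So Lemma 3 and the convexity of $H^2$ give
$$
\mathbb E_SH^2(\Pi_S,\Pi_0)\le4\sum_j\mathbb E_{S,S'}H^2\big(M_jP_S^{n_j},M_jP_{S'}^{n_j}\big), \tag{6}
$$
where $S'$ is an independent copy of $S$. We now fix $j$ and drop it from the notation.

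**Step 2: one coordinate.** The chain on $k$-subsets that swaps a uniform element for a uniform non-element has spectral gap $p/(k(p-k))\ge1/k$ (Diaconis and Shahshahani, 1987). Apply its Poincaré inequality to the square root of the density of $MP_S^n$. Then compare both ends of a swap with their common $(k-1)$-subset, using the triangle inequality. This gives
$$
\mathbb E_{S,S'}H^2(MP_S^n,MP_{S'}^n)\le4k\,\mathbb E_{S,i}H^2(MP_S^n,MP_{S\setminus i}^n), \tag{7}
$$
where $i$ is uniform in $S$.

**Step 3: one record.** Fix a position $t\le n$ and the other $n-1$ records $W$. Let $Q_x$ be the density of the output of $M$ when record $t$ equals $x$, and put $q=Q_0$. Define $f_x$ by letting $1+f_x$ be the ratio $Q_x/q$ truncated to $[e^{-\varepsilon},e^\varepsilon]$.

Privacy gives $\int(Q_x-e^\varepsilon q)_+\le\delta$ and $\int(e^{-\varepsilon}q-Q_x)_+\le\delta$. Therefore
$$
|f_x|\le2\varepsilon,\qquad\int|Q_x-q(1+f_x)|\le2\delta. \tag{8}
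$$
Regard $x\mapsto f_x$ as a function with values in $L^2(q)$, and write $Pf=\int f_x\,dP(x)$. Since $1+f_x\ge1/e$, (8) shows that any two laws $P,P'$ of record $t$ satisfy
$$
H\Big(\int Q_x\,dP,\int Q_x\,dP'\Big)\le\|Pf-P'f\|+2\sqrt{2\delta}.
$$
Change the records from $P_{S\setminus i}$ to $P_S$ one at a time. The triangle inequality, Cauchy–Schwarz and convexity yield
$$
H^2(MP_S^n,MP_{S\setminus i}^n)\le n\sum_{t=1}^n\Big(2\,\mathbb E_W\|P_Sf-P_{S\setminus i}f\|^2+16\delta\Big). \tag{9}
$$
In term $t$, the records before position $t$ come from $P_S$, and those after it come from $P_{S\setminus i}$. The function $f$ depends on $t$ and $W$, and has no other dependence on $S$ or $i$.

**Step 4: influences.** Expand $f_x=\sum_\alpha\hat f_\alpha h_\alpha(x)$ in the orthonormal Hermite basis. Then $\sum_\alpha\|\hat f_\alpha\|^2\le4\varepsilon^2$. For $i\ne l$, define
$$
a_i(W)=\sum_{\alpha_i\ge1}2^{-|\alpha|}\|\hat f_\alpha\|^2,\qquad b_{il}(W)=\sum_{\alpha_i\ge1,\ \alpha_l\ge1}2^{-|\alpha|}\|\hat f_\alpha\|^2 .
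$$
Both $d2^{-d}$ and $d(d-1)2^{-d}$ are at most $1$ for all integers $d\ge0$. So for every $W$,
$$
\sum_ia_i(W)\le4\varepsilon^2,\qquad\sum_{i\ne l}b_{il}(W)\le4\varepsilon^2 . \tag{10}
$$

A draw from $P_S$ has the form $Z+\sqrt\lambda\,g\,u_S$ with $Z$ and $g$ standard Gaussian. Hence
$$
c_\alpha:=P_Sh_\alpha=\mathbb E[g^{|\alpha|}]\,(\lambda/k)^{|\alpha|/2}/\sqrt{\alpha!}
$$
if $\alpha$ is supported in $S$, and $c_\alpha=0$ otherwise. The coefficient $P_{S\setminus i}h_\alpha$ equals $c_\alpha$ when $\alpha_i=0$, and vanishes when $\alpha_i\ge1$. Both laws have square-integrable densities with respect to $N(0,I_p)$, so
$$
P_Sf-P_{S\setminus i}f=\sum_{\alpha_i\ge1}c_\alpha\hat f_\alpha .
$$

Only even degrees $d=|\alpha|\ge2$ contribute. For these, $((d-1)!!)^2/d!\le1/2$, and so
$$
c_\alpha^2\le\tfrac12\lambda^d\,\frac{d!}{\alpha!\,k^d}.
$$
The last factor is the probability of the counts $\alpha$ in $d$ uniform draws from $S$. Its sum over all $\alpha$ of degree $d$ with $\alpha_i\ge1$ is at most $d/k$. Using $\lambda\le1/4$, we obtain
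$$
\sum_{d\ge1}2^dc_{de_i}^2\le\frac{3\lambda^2}{k^2},\qquad\sum_{\alpha_i\ge1}2^{|\alpha|}c_\alpha^2\le\frac{8\lambda^2}k .
$$
Apply Cauchy–Schwarz separately to the indices $de_i$ and to the remaining indices. Each remaining index has $\alpha_l\ge1$ for some $l\in S\setminus i$. Thus
$$
\|P_Sf-P_{S\setminus i}f\|^2\le\frac{6\lambda^2}{k^2}\,a_i(W)+\frac{16\lambda^2}k\sum_{l\in S\setminus i}b_{il}(W). \tag{11}
$$

**Step 5: the influences do not favor the support.** Given $(X,i,l)$, keep the first $n$ rows of $X$ and delete row $t$. In the later rows, replace entry $i$ by a fresh standard Gaussian. Call the result $W$.

Under $\mathbb E_1$, this $W$ has exactly the law required in (9). Under $\mathbb E_0$, it is standard Gaussian and independent of $(i,l)$. So (10) gives $\mathbb E_0a_i\le4\varepsilon^2/p$ and $\mathbb E_0b_{il}\le4\varepsilon^2/(p(p-1))$.

By Lemma 4, procedures in $\mathcal C$ estimate $a_i(W)/4$ and $b_{il}(W)/4$ to any inverse-polynomial accuracy. Truncate the estimates to $[0,1]$ and apply Lemma 2. Up to negligible additive terms,
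$$
\mathbb E_1a_i\le\frac{16\varepsilon^2}p,\qquad\mathbb E_1b_{il}\le\frac{16\varepsilon^2}{p(p-1)} .
$$
These bounds are uniform in $j$ and $t$, because the worst pair $(j,t)$ can be built into the procedure.

Since $k^2\le p$, the expectation of (11) is at most $C\lambda^2\varepsilon^2/(k^2p)$ plus a negligible term. Combining this with (6), (7) and (9) gives
$$
\mathbb E_SH^2(\Pi_S,\Pi_0)\le\frac{C\mathcal G}{kp}+o(1). \tag{12}
$$

**Step 6: the risk.** Under $\Pi_0$, the estimator is independent of $S$. The matrix $\mathbb E\,u_Su_S^\top$ has operator norm $k/p$, and total variation distance is at most $H$. Therefore
$$
\mathbb E_S\,\mathbb E_{\Pi_S}\langle\hat u,u_S\rangle^2\le\frac kp+\sqrt{\mathbb E_SH^2(\Pi_S,\Pi_0)} .
$$
The loss equals $2-2\langle\hat u,u_S\rangle^2$, so (12) completes the proof. ∎

### A.4 Proof of Lemma 2

Put $\zeta=p^{-\beta}$, and suppose that the inequality fails for infinitely many $p$. We construct a test with negligible errors and then show that no such test exists. Below, $Z$ and $Z'$ are independent standard Gaussian $N\times p$ matrices.

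**Symmetrization.** Replace $\varphi$ by $(\varphi+\zeta/8)/2$. Now $\varphi\ge\zeta/16$ and $\mathbb E_1\varphi>4\mathbb E_0\varphi+5\zeta/16$.

Before running the procedure, multiply $X$ on the left by a uniformly random orthogonal matrix. Also apply a uniformly random permutation to its columns and to $(i,l)$. Neither expectation changes. Afterwards,
$$
F(r)=\mathbb E\,\varphi(Z+r\,au_S^\top,i,l)
$$
is the same for all unit vectors $a\in\mathbb R^N$, all $S$, and all distinct $i,l\in S$.

We have $\mathbb E_0\varphi=F(0)$ and $\mathbb E_1\varphi=\mathbb EF(\sqrt\lambda\|g\|)$ with $g\sim N(0,I_N)$. Since $\mathbb P(\|g\|^2>2N)\le e^{-N/8}$ is negligible, some $r\le\sqrt{2\lambda N}$ satisfies $F(r)\ge4F(0)$.

**Amplification.** Let $\vartheta=1/\log^2p$, and define
$$
\psi(V,i,l)=\mathbb E_{Z'}\,\varphi\big(\vartheta V+\sqrt{1-\vartheta^2}\,Z',i,l\big).
$$
Differentiating the Gaussian density gives $\nabla\log\psi=\vartheta(1-\vartheta^2)^{-1/2}\,\tilde{\mathbb E}Z'$. Here $\tilde{\mathbb E}$ reweights $Z'$ by the density $\varphi/\psi$, which is at most $16/\zeta$.

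For a matrix $E$ with $\|E\|_{\rm F}=1$ and any $x>0$, Jensen's inequality gives
$$
x\,\tilde{\mathbb E}\langle Z',E\rangle\le\log\tilde{\mathbb E}e^{x\langle Z',E\rangle}\le\log(16/\zeta)+x^2/2 .
$$
Optimizing over $x$ shows that $\log\psi$ is $\Lambda$-Lipschitz in $V$, with $\Lambda=O(\log^{-3/2}p)$.

Let $V$ be $Z$ plus a fixed matrix. Gaussian concentration gives
$$
0\le\log\mathbb E\psi-\mathbb E\log\psi\le\Lambda^2/2,\qquad\mathbb P\big(|\log\psi-\mathbb E\log\psi|>0.1\big)\le2e^{-c\log^3p}.
$$
So $\psi$ lies between $0.8\,\mathbb E\psi$ and $1.2\,\mathbb E\psi$, except with negligible probability.

Put $\rho=r/\vartheta$, so that $\rho^2\le2\lambda N\log^4p$. If $V=Z$, then $\mathbb E\psi=F(0)$ for every pair $(i,l)$. If $V=Z+\rho\,au_S^\top$ and $i,l\in S$, then $\mathbb E\psi=F(r)\ge4F(0)$.

Estimate $\psi(V,i,l)$ for every pair to within $\zeta/160\le F(0)/10$, by polynomially many repetitions. Accept if some estimate exceeds $2F(0)$. The numbers $\rho$ and $F(0)$ are built into the procedure. This gives a test $\mathcal T\in\mathcal C$ of
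$$
V=Z\qquad\text{against}\qquad V=Z+\rho\,au_S^\top \tag{13}
$$
whose errors are negligible, uniformly in $a$ and $S$.

**Case (a).** Draw $a$ and $S$ uniformly, and let $a',S'$ be independent copies. We use the bound $\mathbb Ee^{x\langle a,a'\rangle}\le e^{x^2/(2N)}$ and the fact that $\rho^4/(2N)\le k$. The second moment of the likelihood ratio in (13) is
$$
\mathbb E\,e^{\rho^2\langle a,a'\rangle\langle u_S,u_{S'}\rangle}\le\mathbb E\,e^{\rho^4|S\cap S'|^2/(2Nk^2)}\le\mathbb E\,e^{|S\cap S'|}\le e^{(e-1)k^2/p}\le e^2 .
$$
The third inequality bounds the hypergeometric moment generating function by the binomial one. By Cauchy–Schwarz, a test that accepts with probability $o(1)$ under the null does so under the alternative as well. This is a contradiction.

**Cases (b) and (c).** Put $K=\lfloor\sqrt Np^{-\gamma/4}\rfloor$. By (2) and $\lambda\le p^{-\gamma}$, for large $p$,
$$
p^{2\gamma}\le N\le p^2,\qquad K\ge k,\qquad4K\le(2N)^{1/2-\gamma/9}.
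$$
Take a graph on $2N$ vertices that may contain a planted clique of size $4K$. Keep the $N\times N$ adjacency block between the two halves of the vertex set. If there is a clique, it occupies a set $T_1$ of rows and a set $T_2$ of columns. Both sizes lie in $[K,3K]$ with probability $1-o(1)$.

There is a polynomial-time randomized map that sends $1$ to $N(\mu,1)$ and a fair bit to $N(0,1)$, each within total variation $O(N^{-3})$, where $\mu=c/\sqrt{\log N}$ (Ma and Wu, 2015; Brennan, Bresler and Huleihel, 2018). Apply it to every entry. Up to total variation $o(1)$, we obtain a standard Gaussian matrix, plus $\mu\mathbf 1_{T_1}\mathbf 1_{T_2}^\top$ in the planted case.

Given its size, $T_2$ is uniform. When $|T_2|\ge K$, its $k$-th smallest element therefore has mean at most
$$
2kN/K=O(k^2p^{-\gamma/4}/\lambda)=O(p^{1-\gamma/4}).
$$
So with probability $1-o(1)$, some initial segment of at most $p$ columns contains exactly $k$ elements of $T_2$.

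For every $N'\le N\wedge p$ and every integer $K_1\in[K,3K]$, perform the following trial. Keep the first $N'$ columns, and append standard Gaussian columns to obtain $G\in\mathbb R^{N\times p}$. Run $\mathcal T$ on
$$
V=\theta G+\sqrt{1-\theta^2}\,Z',\qquad\theta=\frac{\rho}{\mu\sqrt{K_1k}} .
$$
We have $\theta\le1$ for large $p$, because
$$
\rho^2\le2k\sqrt N\,p^{-\gamma/2}\log^4p,\qquad\mu^2K_1k\ge c'k\sqrt N\,p^{-\gamma/4}/\log p .
$$
Declare that there is a clique if any trial accepts.

Without a clique, every $V$ is standard Gaussian, and a union bound shows that no trial accepts with probability $1-o(1)$. With a clique, consider the trial with $K_1=|T_1|$ and a segment containing exactly $k$ elements of $T_2$. Its input has the alternative law in (13), with $a=\mathbf 1_{T_1}/\sqrt{K_1}$. That trial accepts with probability $1-o(1)$.

The whole procedure belongs to $\mathcal C$ and has size $\mathrm{poly}(N)$. This contradicts Conjecture 1 in case (b) and Conjecture 2 in case (c). ∎

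### A.5 Proof of Corollary 1

The negative statements follow from Theorem 3, after decreasing $\gamma$ if necessary. Since $\varepsilon_j\ge\lambda$, we have $n_j\varepsilon_j\lambda\ge n_j\lambda^2$. So Theorem 2, applied to the largest client, covers the cases $\mathcal L\gg k$ and $\mathcal L\gg k^2$.

Suppose now that $\mathcal G\ge kp^{1+c}$. If $\mathcal L\ge k^2p^{c/2}$, use Theorem 2 again. Otherwise $k^3\le\lambda^2p$ gives $n_j\varepsilon_j^2\le p^{1+c/2}/k$ for every $j$. The denominator in Theorem 1 is then at least $p^{-c/2}\mathcal G/(kp)\ge p^{c/2}$. ∎

## Appendix B. Technical Lemmas

The first lemma is due to Jayram (2009). We include its short proof.

**Lemma 3.** *Give each client two possible laws for its data set, with independence across clients. For $A\subset\{1,\dots,m\}$, let $\Pi^A$ be the law of the transcript when exactly the clients in $A$ use their second law. Then*
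$$
H^2(\Pi^{\{1,\dots,m\}},\Pi^\emptyset)\le4\sum_jH^2(\Pi^{\{j\}},\Pi^\emptyset).
$$

*Proof.* Let $\xi_A$ be the square root of the density of $\Pi^A$, and put $d(A)=\|\xi_A-\xi_\emptyset\|^2$. For disjoint $A$ and $B$, (1) gives $\xi_A\xi_B=\xi_{A\cup B}\,\xi_\emptyset$. All these functions have unit norm, so $d(A\cup B)=\|\xi_A-\xi_B\|^2$.

For disjoint sets $A_1,\dots,A_{2^r}$, it follows that
$$
\sum_{a<b}d(A_a\cup A_b)=\sum_{a<b}\|\xi_{A_a}-\xi_{A_b}\|^2\le2^r\sum_ad(A_a).
$$
A uniform perfect matching contains each pair with probability $1/(2^r-1)$. So the sets can be merged in pairs while increasing the sum of $d$ by a factor of at most $(1-2^{-r})^{-1}$. Start from the singletons, padded with empty sets, and repeat. The total factor is at most $\prod_{r\ge1}(1-2^{-r})^{-1}<4$. ∎

**Lemma 4.** *In each case of Theorem 3 and for every fixed $\beta>0$, a procedure in $\mathcal C$ that is given $(W,i,l)$ estimates $a_i(W)$ and $b_{il}(W)$ to within $p^{-\beta}$, with probability at least $1-p^{-\beta}$.*

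*Proof.* Case (a) is immediate. For the other cases, define the kernel $\mathcal K(x,x')=\int f_xf_{x'}\,q$, which is bounded by $4$.

Let $x,x'$ be standard Gaussian vectors whose corresponding coordinates have correlation $1/2$, except for those in a set $J$, which are independent. Hermite orthogonality gives
$$
\kappa_J:=\mathbb E\,\mathcal K(x,x')=\sum_{\alpha:\ \alpha_J=0}2^{-|\alpha|}\|\hat f_\alpha\|^2 .
$$
Hence $a_i=\kappa_\emptyset-\kappa_{\{i\}}$ and $b_{il}=\kappa_\emptyset-\kappa_{\{i\}}-\kappa_{\{l\}}+\kappa_{\{i,l\}}$. By averaging over samples of $(x,x')$, it suffices to estimate $\mathcal K(x,x')$ to any inverse-polynomial accuracy.

In case (b), draw $Y\sim q$ by running $M$ on $W$ with the record $0$ inserted. Inserting $x$ or $x'$ instead gives a neighboring data set. Explicitness therefore lets us approximate $f_x(Y)$ and $f_{x'}(Y)$. Average their product over independent runs.

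In case (c), choose a power of two $\theta\le1/4$ of inverse-polynomial size, and set
$$
P=(1-\theta)q+\theta(Q_x+Q_{x'})/2 .
$$
The laws $q$, $P$ and $(q+P)/2$ have polynomial-size samplers. Querying the oracle on $\theta^{-3}$ independent copies of each gives its entropy to within $\theta^3$. This determines, to within $O(\theta^3)$, the Jensen–Shannon divergence
$$
\mathrm{Ent}\Big(\frac{q+P}2\Big)-\frac{\mathrm{Ent}(q)+\mathrm{Ent}(P)}2=\int\Phi(q,P),\qquad\Phi(a,b)=\frac a2\log\frac{2a}{a+b}+\frac b2\log\frac{2b}{a+b}.
$$

The function $\Phi$ is homogeneous of degree one. It satisfies $|\partial_b\Phi|\le1/2$ for $b\ge a/2$, and $\Phi(1,1+z)=z^2/8+O(|z|^3)$ for $|z|\le1/2$. Together with (8), these facts give
$$
\int\Phi(q,P)=\frac{\theta^2}{32}\|f_x+f_{x'}\|^2+O(\theta^3+\delta).
$$
We thus obtain $\|f_x+f_{x'}\|^2$ to within $O(\theta+\delta/\theta^2)$. The pairs $(x,x)$ and $(x',x')$ give $\|f_x\|^2$ and $\|f_{x'}\|^2$ in the same way, and polarization gives $\mathcal K(x,x')$. Since $\delta$ is negligible, the error can be made smaller than any inverse polynomial. ∎
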